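\documentclass[]{amsart}

\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\tors}{{\mathrm{tors}}}
\newcommand{\gal}[1]{\mathfrak{g}_{#1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}
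\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{How far locally trivial torsors are from being Weil-Ch\^atelet divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $12$ times any locally trivial torsor under an elliptic curve over $\Q$ is divisible by every integer in the Weil-Ch\^atelet group, and that $12$ is optimal. For abelian varieties over any given number field we determine all the ways in which divisibility can fail. In particular, every finite abelian group occurs as the obstruction to Cassels' question for a geometrically simple abelian variety.
\end{abstract}

\maketitle

\section{Introduction}
For an abelian variety $A$ over a number field $k$, write $\HH^1(A)$ for the Weil-Ch\^atelet group, $\Sha(A)$ for its subgroup of locally trivial torsors, and $\dv\HH^1(A)=\bigcap_n n\HH^1(A)$. Cassels asked, for elliptic curves, whether $\Sha(A)\subset\dv\HH^1(A)$ \cite[Problem 1.3]{CasselsIII}. Tate showed that $\Sha(E)\subset p\HH^1(E)$ for every elliptic curve $E$ and prime $p$ \cite{CasselsIV}. Work of Bashmakov \cite{Bashmakov} and of \c Ciperiani and Stix \cite{CipStix} gives divisibility by all powers of $p$ once $p$ is large in terms of $A$.

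Creutz showed that the answer is no in general. He found an elliptic curve over $\Q$ with $\Sha(E)\not\subset4\HH^1(E)$ and, for each prime $p$, abelian varieties over $\Q$ with $\Sha(A)\not\subset p\HH^1(A)$ \cite{Creutz}. Later he found elliptic curves over $\Q$ with $\Sha(E)\not\subset9\HH^1(E)$ \cite{Creutz2}. For elliptic curves over $\Q$ there is no failure at primes $p\ge5$, by work of Paladino, Ranieri and Viada \cite{PRV} and of Lawson and Wuthrich \cite{LW}. See \cite{DP} for a survey.

These results say when divisibility fails, but not by how much. The bounds of Lombardo and Tronto on the cohomology of Galois images \cite{LT} imply that some fixed multiple of $\Sha(E)$ is divisible for all $E/\Q$. We find the best multiple. Let $\rad(n)$ be the product of the primes dividing $n$.

\begin{Theorem}\label{Main1}
Every elliptic curve $E/\Q$ satisfies $12\,\Sha(E)\subset\dv\HH^1(E)$. More precisely, for each $n\ge1$, the least positive integer $m$ such that $m\,\Sha(E)\subset n\HH^1(E)$ for all $E/\Q$ is
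\[ m=\gcd\big(12,\ n/\rad(n)\big). \]
\end{Theorem}

In higher dimension, finiteness turns out to be the only constraint. Let $B_0\subset B$ be finite abelian groups. Say that $A$ has \emph{divisibility pattern} $(B_0,B)$ if there is a surjective homomorphism $\pi:\Sha(A)\to B_0$ such that, for all $T\in\Sha(A)$ and all $n\ge1$,
\[ T\in n\HH^1(A)\iff \pi(T)\in nB. \]
In that case $\Sha(A)/(\Sha(A)\cap\dv\HH^1(A))\cong B_0$.

\begin{Theorem}\label{Main2}
Let $k$ be a number field.
\begin{enumerate}
\item Every abelian variety over $k$ has a divisibility pattern.
\item Every pair $B_0\subset B$ of finite abelian groups is a divisibility pattern of infinitely many abelian varieties $A/k$ that are isogenous to Jacobians and have $\End(A_{\bar k})=\Z$.
\end{enumerate}
\end{Theorem}

The case $k=\Q$ and $B_0=B=\Z/p\Z$ contains \cite[Theorem 2]{Creutz}.

Both theorems start from Creutz's criterion for divisibility, recalled in Section 2. The upper bound in Theorem \ref{Main1} uses the classification of $2$-adic and $3$-adic Galois images \cite{RZB,SZ,RSZB}, but no further machine computation. Its sharpness requires an obstruction of order $4$, whereas those exhibited in \cite{Creutz,Creutz2} have prime order. We find one on the curve $y^2=x(x-62)(x-1984)$. The examples for Theorem \ref{Main2} come from curves on Godeaux--Serre surfaces. We do not attempt to minimize their dimension, and we do not determine the full list of patterns for elliptic curves over $\Q$.

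\section{Measuring the failure of divisibility}
Let $\gal k$ be the absolute Galois group of $k$. For a finite $\gal k$-module $M$, let $M^\vee$ be its Cartier dual and $\Sha^i(M)\subset\HH^i(M)=\HH^i(k,M)$ the group of classes that are trivial at every place. For a finite abelian group $B$ put $B^*=\Hom(B,\Q/\Z)$. Define
\[ \Omega_n(A)=\operatorname{im}\big(\Sha^1(A[n])\to\HH^1(A_\tors)\big),\qquad \Omega(A)=\bigcup_n\Omega_n(A). \]
These groups map to $\Sha(A)$. Recall that the kernels of the Cassels--Tate pairing $\Sha(A)\times\Sha(\hat A)\to\Q/\Z$ are the maximal divisible subgroups.

\begin{Theorem}[{\cite[Theorem 4]{Creutz}}]\label{Criterion}
A torsor $T\in\Sha(A)$ lies in $n\HH^1(A)$ if and only if it is orthogonal to the image of $\Omega_n(\hat A)$ in $\Sha(\hat A)$.
\end{Theorem}

Let a profinite group $G$ act on a discrete module $W$. Call a cocycle $y:G\to W$ \emph{admissible} if $y(g)\in(g-1)W$ for every $g$. These are the local conditions of Dvornicich and Zannier \cite{DZ}. To \emph{normalize} $y$ means to change it by a coboundary. Generation of profinite groups is meant topologically.

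\begin{Lemma}\label{Admissible}
Let $G$ be the image of $\gal k$ acting on $W=A[p^\infty]$. Every class in $\Omega(A)[p^\infty]$ is inflated from an admissible cocycle $G\to W$.
\end{Lemma}

\begin{proof}
If $y$ represents a class in $\Sha^1(A[p^j])$, Chebotarev's theorem gives $y(\sigma)\in(\sigma-1)A[p^j]$ for all $\sigma\in\gal k$. In particular $y$ vanishes on the kernel of $\gal k\to G$.
\end{proof}

The next lemma is a form of Sah's lemma.

\begin{Lemma}\label{Sah}
If $z\in\Z[G]$ is central with augmentation $e$, then the endomorphism $z-e$ of $W$ annihilates $\HH^1(G,W)$. In particular, if a central element of $G$ acts as a scalar $\lambda$, then $(\lambda-1)\HH^1(G,W)=0$.
\end{Lemma}

\begin{proof}
Extend $y$ linearly to $\Z[G]$. Then $y(zg)=y(gz)$ gives $(z-e)y(g)=(g-1)y(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}(1)]
By a theorem of Serre (see \cite{Wintenberger}), there is a $c\ge1$ such that for every $p$ the Galois image $G$ on $\hat A[p^\infty]$ contains the $c$-th powers of all scalars. As in \cite{Bashmakov,CipStix}, the two lemmas show that $\Omega(\hat A)[p^\infty]$ vanishes for $p>c+1$ and is always killed by some $p^a$. It is then a subquotient of the finite group $\HH^1(G,\hat A[p^a])$. So $\Omega(\hat A)$ is finite, and there is an $n_0$ with $\Omega_n(\hat A)=\Omega_{\gcd(n,n_0)}(\hat A)$ for all $n$.

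By Theorem \ref{Criterion}, $\Sha(A)$ has finite image in $\HH^1(A)/\dv\HH^1(A)$, and an element of $\Sha(A)$ is divisible by $n$ if and only if it is divisible by $\gcd(n,n_0)$. For each $d\mid n_0$ and each element of this finite image that is not divisible by $d$, choose a homomorphism $\HH^1(A)\to\Z/d\Z$ that does not kill it. The product of these homomorphisms restricts to the required map $\pi$.
\end{proof}

\section{The Bound for Theorem \ref{Main1}}

\begin{Theorem}\label{Bound}
For every elliptic curve $E/\Q$ we have $12\,\Omega(E)=0$.
\end{Theorem}

For $p\ge5$ the groups $\Sha^1(E[p^j])$ vanish \cite{PRV,LW}. So let $p\in\{2,3\}$, let $\calT$ be the $p$-adic Tate module, $W=(\calT\otimes\Q)/\calT$, and $G\subset\GL(\calT)$ the Galois image. Note that $\det G=\Z_p^\times$. Fix an admissible cocycle $y:G\to W$. We must show that its class is killed by $3$ if $p=3$, and by $4$ if $p=2$. By Lemma \ref{Sah} we may assume:
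\begin{equation}\label{few}
\text{every scalar in $G$ is $\equiv1$ modulo $9$ (if $p=3$) or modulo $8$ (if $p=2$).}
\end{equation}

\begin{Lemma}\label{NoCM}
Under \eqref{few}, $E$ has no complex multiplication, and if $p=2$ then $G$ is a pro-$2$ group.
\end{Lemma}

\begin{proof}
Suppose $\sigma\in G$ normalizes a Cartan subgroup $C\subset\GL_2(\Q_p)$ without lying in it. Each $g\in\sigma(G\cap C)$ has trace $0$, so $g^2=-\det g$. Hence $G$ contains all scalars in $\det(G\cap C)$. This contradicts \eqref{few} if $\det(G\cap C)$ has index at most $2$ in $\Z_p^\times$, as it does in the CM case.

Let $p=2$ and suppose $\omega\in G$ has order $3$. Put $C=\Q_2[\omega]^\times$, and let $G^0\subset G$ be the preimage of the subgroup of order $3$ in $\GL_2(\F_2)$. By coprime action, $\det(G\cap C)=\det G^0$. If $G\ne G^0$, the Frattini argument provides a $\sigma$ as above. If $G=G^0$, the norm maps $G\cap C$ onto $\Z_2^\times$. The kernel of the norm from $\Z_2[\omega]^\times/\text{squares}$ to $\Z_2^\times/\text{squares}$ is generated by $-1$. So $\pm(G\cap C)=\Z_2[\omega]^\times$, and $G$ contains $5$ or $-5$, contradicting \eqref{few}.
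\end{proof}

Let $u=\mat1b01$ and $v=\mat10c1$ with $0\ne bc\in2p\Z_p$, and put $\kappa=1/(1+bc)$. Then
\begin{equation}\label{uv}
vu=u^\kappa\diag(\kappa,1/\kappa)\,v^\kappa .
\end{equation}
So $\langle u,v\rangle$ consists of the matrices of determinant $1$ in $\mat{1+bc\Z_p}{b\Z_p}{c\Z_p}{1+bc\Z_p}$. If $u,v\in G$ in some basis of $\calT\otimes\Q$, we can normalize $y$ to vanish on $\langle u,v\rangle$. Indeed $y(u)=(u-1)(0,x_2)$ and $y(v)=(v-1)(x_1,0)$ for some $x_1,x_2\in\Q_p$, and we subtract the coboundary of $(x_1,x_2)$. The following variant is in the spirit of \cite{PRV}.

\begin{Lemma}\label{Product}
Suppose that in some basis of $\calT$ the group $G$ contains $u$, $v$, $d_1=\diag(\alpha,1)$ and $d_2=\diag(1,\beta)$. Then $y$ is a coboundary on $\langle u,v,d_1,d_2\rangle$.
\end{Lemma}

\begin{proof}
We have $y(d_1)=(s,0)$ and $y(v)=(0,t)$, so $y(d_1v)=(s,t)$. Admissibility at $d_1v$ gives an $x_1$ with $s=(\alpha-1)x_1$ and $t=cx_1$. In the same way $d_2u$ gives an $x_2$. Then $y$ agrees with the coboundary of $(x_1,x_2)$ on all four generators.
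\end{proof}

\begin{proof}[Proof of Theorem \ref{Bound} for $p=3$]
No $g\in G$ is $\equiv-1\bmod3$, since then $g^{3^j}\to-1$. As $-1$ is the only involution in $\SL_2(\F_3)$, we get $G=P\rtimes\langle\iota\rangle$, with $P$ a pro-$3$ group and $\iota$ a complex conjugation. In a suitable basis of eigenvectors of $\iota$, the group $P$ lies in the group $I$ of matrices $\equiv\mat1*01\bmod3$. So $E$ has a rational $3$-isogeny, and $\pm G$ has index at most $36$ in $\GL_2(\Z_3)$ by \cite[Corollary 1.3.1]{RSZB}. This means $[I:P]\le9$.

The group $I$ is generated by $u_0=\mat1101$, $v_0=\mat1031$ and the scalars $Z=1+3\Z_3$. Let $I_2\subset I$ be defined by $3\mid b$ and $9\mid c$, where $b,c$ are the upper and lower off-diagonal entries. Then $I/I_2\cong(\Z/3\Z)^2$ is the Frattini quotient of $I/Z$. Since $\iota$ acts trivially on $PZ/P$, every element of $PZ$ inverted by $\iota$ lies in $P$. If $PZ=I$, then $P$ contains $\langle u_0,v_0\rangle=I\cap\SL_2$, so $P=I$, contradicting \eqref{few}. Hence $[I:PZ]=[PZ:P]=3$, and $I_2\subset PZ$.

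Therefore $P_2=P\cap I_2$ has index $3$ in both $P$ and $I_2$. It is generated by $u_0^3$, $v_0^3$ and a subgroup of index $3$ in $\{\diag(a,d):a,d\in1+3\Z_3\}$. That subgroup is given by one of the congruences $a\equiv d$, $ad\equiv1$, $a\equiv1$, $d\equiv1$ modulo $9$. The first contradicts \eqref{few}. The second is impossible because $\iota$ inverts $P/P_2$, which forces $\det P_2=\det P=1+3\Z_3$. In the other two cases Lemma \ref{Product} shows that $y$ is a coboundary on $P_2$. As $[G:P_2]=6$, the class of $y$ is killed by $3$.
\end{proof}

Now let $p=2$. Put $\Gamma=G\cap\SL(\calT)$, and let $s\in G$ have determinant $5$.

\begin{Lemma}\label{Shape}
Under \eqref{few}, $\Gamma$ has index at most $96$ in $\SL(\calT)$, and $\calT\otimes\Q$ has a basis with the following properties.
\begin{enumerate}
\item $G$ preserves $L=\Z_2^2$, and $\calT=\Z_2e+2^jL$ with $e\in L$ primitive and $0\le j\le2$.
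\item $\Gamma=\{\varepsilon(g)g:g\in\Gamma^+\}$ for a character $\varepsilon:\Gamma^+\to\{\pm1\}$, where
\[ \Gamma^+=\big\{\mat abcd\in\SL_2(\Z_2): a\equiv1\bmod m,\ 4\mid b,\ \tfrac N4\mid c\big\} \]
and $(N,m)$ is $(8,8)$, $(16,4)$ or $(16,8)$.
\item If $N=8$, then $s$ can be taken diagonal, and $\varepsilon\mat1401=-1$ unless $\varepsilon=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The index bound is \cite[Corollary 1.3]{RZB}. The modular curve of $\pm G$ has no elliptic points, because $G$ is pro-$2$ and $-1\notin G$. The exceptional $2$-adic images all contain $-1$, so this curve has genus at most one and is listed in \cite{SZ}; see \cite[Theorem 1.1.6 and Table 1]{RSZB}. The genus one curves of $2$-power level in \cite[Table 4]{SZ} all have elliptic points, as one reads from their labels in \cite{CP}. So the genus is zero.

By Sebbar's classification \cite{Sebbar}, a torsion-free genus zero congruence subgroup of $\mathrm{PSL}_2(\Z)$ of $2$-power level is conjugate under $\mathrm{PGL}_2(\Q)$ to the image of
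\[ \Gamma_0(4),\quad \Gamma_0(8),\quad \Gamma_1(8),\quad \Gamma_0(16)\quad\text{or}\quad\Gamma_1(8)\cap\Gamma(2). \]
This gives (2), except that $(N,m)$ might also be $(4,4)$ or $(8,4)$.

Let $L'=2\Z_2\oplus\Z_2$. Up to scaling, the lattices on which $\Gamma$ is trivial modulo $2$ are $L'$ if $N=4$, and $L$ and $L'$ if $N=8$. If $N=16$, then $L$ is the only lattice on which $\Gamma$ acts by $\pm1$ modulo $4$. Since $G$ normalizes $\Gamma$ and has unit determinants, it preserves each of these lattices. In the cases $(4,4)$ and $(8,4)$, the group $\pm\Gamma$ contains every matrix of determinant $1$ that is trivial modulo $2$ on them. Then $s^2/5\in\pm\Gamma$, contradicting \eqref{few}.

Let $N=8$. Conjugation by $\mat0210$ preserves $\Gamma^+$ and exchanges its generators $u=\mat1401$ and $v=\mat1021$, so we can arrange the condition on $\varepsilon$. An element $g=\mat\alpha\beta\gamma\delta\in G$ is integral with $\beta$ even. The top left entries of $gug^{-1}$ and $gvg^{-1}$ are $1-4\alpha\gamma/\det g$ and $1+2\beta\delta/\det g$, so $2\mid\gamma$ and $4\mid\beta$. Thus $g$ is a diagonal matrix times an element of $\Gamma$, which proves (3).

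Finally scale the basis so that $\calT\subset L$ and $\calT\not\subset2L$. Being stable under $\mat0400$ and $\mat0040$, the lattice $\calT$ contains $4L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bound} for $p=2$]
Put $u=\mat1401$, $v=\mat10{N/4}1$ and $h=\diag(9,1/9)$, and let $\Gamma(2^i)$ denote the principal congruence subgroups of $\SL(L)$. If $m=4$ then $h$ is a square in $\Gamma^+$, and if $N=8$ then $\varepsilon(h)=1$ by \eqref{uv}. So $\varepsilon(h)=1$ unless $(N,m)=(16,8)$. In that case $\langle u,v\rangle$ is the subgroup of index $2$ in $\Gamma^+$ given by $a\equiv1\bmod16$, and $\Gamma^+$ is unaffected by a change of basis that is trivial modulo $2$.

\smallskip
\emph{Case 1: $\varepsilon=1$.} We claim that $s\equiv1\bmod2$. For $N=8$ we have taken $s$ diagonal. For $N=16$ we have $\Gamma\subset\Gamma(4)$, so $G$ is abelian modulo $4$. If $s\not\equiv1\bmod2$, every element of $G$ is then congruent to some $\alpha+\beta s$ modulo $4$. But $\tr s$ is even, so the unit $\alpha^2+\alpha\beta\tr s+5\beta^2$ is $\equiv1\bmod4$. This contradicts $\det G=\Z_2^\times$ and proves the claim. It follows that $s^2/5\in\Gamma(4)$, so $m=8$ by \eqref{few}.

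If $N=16$, change basis so that $e$ is one of $(1,2)$, $(2,1)$, $(1,1)$, and let $e'$ be another of these. If $N=8$, let $e'$ be any vector completing $e$ to a basis of $L$. Either way the images of $\Q_2e$ and $\Q_2e'$ in $W$ meet trivially.

Normalize $y$ to vanish on $\langle u,v\rangle$, which is all of $\Gamma$ if $N=8$. If $N=16$, then $y$ is constant on the other coset of $\langle u,v\rangle$ in $\Gamma$. This coset contains
\[ 1+4\mat2{-1}4{-2},\qquad 1+4\mat2{-4}1{-2},\qquad 1+8\mat1{-1}1{-1}, \]
so the constant lies in the images of both $\Q_2e$ and $\Q_2e'$, and is zero. Thus $y$ is a cocycle on $G/\Gamma\cong\Z_2^\times$ with values in $M=W^\Gamma$. Since $s^4\equiv1\bmod8$, the coset $s^4\Gamma$ contains $1+624Y$ for every idempotent $Y\in\End(L)$ of rank one. The same argument then gives $y(s^4)=0$.

We may assume $4M\ne0$. The pointwise stabilizer in $\SL(\calT)$ of a subgroup $\Z/16\Z$ or $\Z/4\Z\times\Z/8\Z$ of $W$ has index $192$. So $M$ contains neither, and $2M\cong\Z/4\Z$. If some element of $G/\Gamma$ acts on $2M$ as $-1$, Lemma \ref{Sah} applied to $2y$ shows that $4y$ is a coboundary. Otherwise $2y$ is a homomorphism, so $4y$ vanishes on the element of order $2$ in $G/\Gamma$. Moreover $(s-1)M\subset E[2]$, so $(s-1)^3M=0$ and
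\[ 4y(s)=\big(4+6(s-1)+4(s-1)^2+(s-1)^3\big)y(s)=y(s^4)=0. \]
Hence $4y=0$.

\smallskip
\emph{Case 2: $\varepsilon(h)=-1$.} Here $(N,m)=(16,8)$ and
\[ \varepsilon\mat abcd=\varepsilon(u)^{b/4}\,\varepsilon(v)^{c/4}\,(-1)^{(a-1)/8}. \]
So changing basis by $\mat1021$ reverses $\varepsilon(u)$ and keeps $\varepsilon(v)$ and $\varepsilon(h)$, and symmetrically for $\mat1201$. We may therefore assume $u,v\in\Gamma$. Then $y$ is a coboundary on a subgroup of index $2$ in $\Gamma$, so the class of $2y$ comes from $\HH^1(G/\Gamma,W^\Gamma)$. As $-h\in\Gamma$, the module $W^\Gamma$ lies in $\ker(h+1)=E[2]$. So $4y$ is a coboundary.

\smallskip
\emph{Case 3: $\varepsilon\ne1$ and $\varepsilon(h)=1$.} Now $\Gamma$ contains $\Gamma(8)$ and an element $\rho\equiv-1\bmod4\End(L)$. Choose a new basis of $L$ in which $\calT=\Z_2\oplus2^j\Z_2$. We claim that $y$ can be normalized so that one of the following holds:
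\begin{enumerate}
\item[(a)] $y$ vanishes on $\Gamma(8)$;
\item[(b)] $N=16$, $\calT=L$, $y$ vanishes on $\Gamma(16)$, and $y(\Gamma(8))\subset E[2]$.
\end{enumerate}
If $N=8$, then $s^2\equiv1\bmod8$ has determinant $25$. So $G$ contains all matrices $\equiv1\bmod8$, and Lemma \ref{Product} gives (a).

If $N=16$, normalize $y$ to vanish at $\mat1801$ and $\mat1081$. On $\Gamma(8)$ it then depends only on the top left entry modulo $64$. So it takes the same value at the two elements $g_\pm=1+8\mat1{\mp1}{\pm1}{-1}$. By admissibility this value is $(r,r)$ with $2r\in\Z_2$. Using coboundaries of points $(0,x)$ with $8x\in\Z_2$, we arrange that $r\in\{0,\frac12\}$. If $r=0$ we have (a). If $r=\frac12$, then $y(g_+^2)=(1,1)$ is also the value of $y$ at $1+8\mat2{-1}4{-2}$. So $(1,1)\in\Q_2(1,2)+\calT$, which forces $j=0$. Then $y(g_+^2)=0$ and we have (b).

Suppose (a) holds. Then $y$ is a cocycle on $G/\Gamma(8)$ with values in $W^{\Gamma(8)}=2^{j-3}L/\calT$. The class of $g\rho g^{-1}$ in $G/\Gamma(8)$ depends only on $g\bmod2$, and $G\bmod2$ has order at most $2$. So the conjugacy class of $\rho$ is $\{\rho,\rho'\}$, possibly with $\rho=\rho'$, and these elements commute. Hence $z=(1+\rho)(1+\rho')$ is central in the group ring. It has augmentation $4$, and it acts through an element of $16\End(L)$, which kills $W^{\Gamma(8)}$. By Lemma \ref{Sah}, $4y$ is a coboundary.

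Suppose (b) holds. The group $\Gamma/\Gamma(16)$ is abelian, so $(g-1)y(g')=(g'-1)y(g)$ for $g,g'\in\Gamma$. Letting $g$ run over $\Gamma(8)$ shows that $y(\Gamma)\subset E[8]$. So $y(\rho)=(\rho-1)x$ with $x\in E[16]$. For $g\in\Gamma$, the point $y(g)-(g-1)x$ is then killed by $\rho-1$, hence lies in $E[2]$. Thus $2y$ is a coboundary on $\Gamma$. Since $W^\Gamma\subset E[2]$, we conclude as in Case 2.
\end{proof}

\section{The Example for Theorem \ref{Main1}}

\begin{Theorem}\label{Example}
The elliptic curve
\[ E: y^2=x(x-62)(x-1984) \]
over $\Q$ satisfies $2\,\Sha(E)\not\subset8\HH^1(E)$.
\end{Theorem}

\begin{Lemma}\label{Rank0}
The groups $E(\Q)$ and $\Sha(E)$ are finite.
\end{Lemma}

\begin{proof}
By Kolyvagin's theorem \cite{Kolyvagin} it suffices to show that $L(E,1)\ne0$. The curve $E$ is the twist by $K=\Q(\sqrt{-62})$ of $E_0:y^2=x(x+1)(x+32)$, which lies in the unique isogeny class of conductor $62$ \cite{Cremona}. By Waldspurger's theorem \cite{Waldspurger}, $L(E_0,1)L(E,1)\ne0$ as soon as a quaternionic form corresponding to $E_0$ has a nonzero period along $K$.

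Consider weight $2$ forms with trivial central character on Hamilton's quaternions, of level $\Gamma_0(31)$ and invariant under the whole local group at $2$. Since the Hurwitz order has class number one, these are the functions on the conic $a^2+b^2+c^2=0$ in $\PP^2(\F_{31})$ that are invariant under the rotation group $S_4$ of the cube. There are two orbits: that of $(1:5:6)$, of size $8$, and that of $(2:3:7)$, of size $24$. So the function $\varphi$ with values $3$ and $-1$ on these orbits spans the cusp forms. It corresponds to a rational newform of level $62$, hence to $E_0$.

The CM points of discriminant $-248$ are the $S_4$-orbits of integer solutions of $a^2+b^2+c^2=62$, mapped to the conic by reduction modulo $31$. The solutions are the signed permutations of $(1,5,6)$ and $(2,3,7)$. So the sum of $\varphi$ over the CM points is $3+3-1-1\ne0$. Hence its sum over some orbit of the class group of $K$ is nonzero, as required.
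\end{proof}

\begin{proof}[Proof of Theorem \ref{Example}]
We construct $\eta\in\Sha^1(E[8])$ such that $2\eta\ne0$ in $\HH^1(E_\tors)$. By Lemma \ref{Rank0}, the image of $2\eta$ in $\Sha(E)$ is then nonzero and pairs nontrivially with some $T$. Theorem \ref{Criterion} gives $2T\notin8\HH^1(E)$.

Identify $E[8]$ with $(\Z/8\Z)^2$ using a basis above the $2$-torsion points $(0,0)$ and $(62,0)$. Let $\chi_d:\gal\Q\to\F_2$ be the character of $\Q(\sqrt d)$. The formulas of $2$-descent show that Galois acts by matrices $g=1+2X$ with
\begin{equation}\label{Xmat}
X\equiv\begin{pmatrix}\chi_{-62}&\chi_{-31}\\ \chi_2&\chi_{62}\end{pmatrix}\bmod2.
\end{equation}
So it acts through the group $H$ of order $64$ defined by two conditions: $X_{11}+X_{12}+X_{21}$ is even, and $X_{21}$ is even if and only if $\det g=\pm1$. This group contains the involutions
\[ r_1=\mat100{-1},\qquad r_2=\mat{-1}201,\qquad r_3=\mat3021. \]
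Write $r_i=1+2X_i$ with $X_i=v_i\lambda_i$, where the columns $v_i$ are $(0,1),(1,0),(1,1)$ and the rows $\lambda_i$ are $(0,-1),(-1,1),(1,0)$. The three commutators of the $r_i$ are the central elements $1+4Y$ with
\begin{equation}\label{nilp}
Y=\mat0100,\quad\mat0010,\quad\mat1111.
\end{equation}
They generate the group $\{1+4Y:\tr Y\text{ even}\}$ of elements of $H$ that are $\equiv1\bmod4$. Comparing orders, $H$ is presented by the $r_i$ with the relations that they are involutions and that their commutators are central.

The affine maps $x\mapsto r_ix+2v_i$ of $E[4]$ are involutions whose commutators are translations by points of $E[2]$, so they satisfy these relations. Hence there is a cocycle $y:H\to E[4]$ with $y(r_i)=2v_i$. Evaluating on the commutators gives $y(1+4Y)=4(Y_{12},Y_{21})$. Let $\eta\in\HH^1(E[8])$ be the resulting class.

By \eqref{Xmat}, each $X_i$ occurs modulo $2$ in the Galois image. In particular $E(\Q)[2^\infty]=E[2]$. So if $2y$ were a coboundary in $E_\tors$, it would be that of a point $2x\in E[4]$. This would make all three $\lambda_i(x)$ odd, which is impossible because $\lambda_1+\lambda_2+\lambda_3=0$.

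It remains to show that $\eta$ is locally trivial. We first check that $y(g)\in(g-1)E[8]$ for every $g=1+2X\in H$. Modulo $2$, the matrix $X$ is invertible, zero, or one of the $X_i$.
\begin{itemize}
\item If $X$ is invertible, then $(g-1)E[8]=E[4]$.
\item If $g=1+4Y$, then modulo $2$ the matrix $Y$ is zero, invertible, or one of \eqref{nilp}. In each case its image contains $(Y_{12},Y_{21})$.
\item If $g=r_i(1+4Y)$, then $y(g)=2v_i+4(Y_{12},Y_{21})$. Since $\tr Y$ is even, $Yv_i\equiv(Y_{12},Y_{21})$ modulo $2$ and $v_i$. So $y(g)=\pm(g-1)v_i$.
\end{itemize}
This handles all places with cyclic decomposition group in $H$, leaving only $31$ and $2$.

Let $D\subset H$ be the decomposition group at one of these two primes. By \eqref{Xmat}, the matrices $X\bmod2$ coming from $D$ are spanned by $X_i$ and $X_j$, where $(i,j)=(2,1)$ at $31$ and $(i,j)=(1,3)$ at $2$. In both cases $\lambda_j(v_i)$ is even and $\lambda_i(v_j)$ is odd. Choose $g_i,g_j\in D$ above $X_i,X_j$.

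The $j$-invariant $993^3/62^2$ is not integral at either prime. By Tate's uniformization, $D$ preserves a cyclic subgroup $C$ of order $8$ and acts on $E[8]/C$ by $\pm1$. Modulo $2$, the only common eigenvector of $X_i$ and $X_j$ is $v_i$, so $4v_i\in C$. It follows that $g_i$, and any element of $D$ that is $\equiv1\bmod4$, acts trivially on $E[8]/C$. There is only one nontrivial element of the second kind in $H$, namely $[g_i,g_j]$. So $D=\langle g_i,g_j\rangle$.

Both $y(g_i)$ and $(g_i-1)v_j$ generate the cyclic group $2C$ of order $4$. Hence $y(g)=\pm(g-1)v_j$ for $g=g_i$ as well as for $g=g_j$. Replacing $v_j$ by $v_j+2x$ multiplies the two signs by $(-1)^{\lambda_i(x)}$ and $(-1)^{\lambda_j(x)}$. As $\lambda_i$ and $\lambda_j$ are independent modulo $2$, we can make both signs positive. So $y$ is a coboundary on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Multiplication by $n/\rad(n)$ on $E[n]$ factors through $E[\rad(n)]$, and $\Sha^1(E[p])=0$ for all primes $p$ by Tate's result \cite{CasselsIV}. With Theorem \ref{Bound}, this shows that $\gcd(12,n/\rad(n))$ kills $\Omega_n(E)$. By Theorem \ref{Criterion} it multiplies $\Sha(E)$ into $n\HH^1(E)$. Conversely, any $m$ with this property for all $E$ is even if $4\mid n$ by \cite{Creutz}, divisible by $3$ if $9\mid n$ by \cite{Creutz2}, and divisible by $4$ if $8\mid n$ by Theorem \ref{Example}.
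\end{proof}

\section{The Examples for Theorem \ref{Main2}}
Fix $k$ and $B_0\subset B$. Adding a direct summand to $B$ changes nothing, so we assume $B\ne0$. We first realize the pair in the cohomology of finite modules. We then embed these modules in an abelian variety that has no other locally trivial classes.

\subsection*{The modules}
Call a finite $\gal k$-set $X$ \emph{locally soluble} if every decomposition group has a fixed point in it. The roots of the polynomials in \cite[Section 4]{Creutz} are examples. Let $I(X,e)$ be the kernel of the augmentation $(\Z/e\Z)[X]\to\Z/e\Z$, and let $\eta(X,e)\in\HH^1(I(X,e))$ be the image of $1$ under the connecting map.

If $X$ is locally soluble, then $\eta(X,e)$ is locally trivial. Conversely, a class in $\HH^1(I(X,e))$ that is trivial on all procyclic subgroups dies in $\HH^1((\Z/e\Z)[X])$ by Shapiro's lemma, so it is a multiple of $\eta(X,e)$. In particular $\eta(X,e)$ generates $\Sha^1(I(X,e))$.

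\begin{Lemma}\label{Modules}
There are an exact sequence $0\to F\to\tilde M\to M\to0$ of finite $\gal k$-modules and an isomorphism $\Sha^1(M)\cong B^*$ such that:
\begin{enumerate}
\item a class in $\HH^1(M)$ that is trivial on all procyclic subgroups lies in $\Sha^1(M)$;
\item $\Sha^1(M[n])\to\Sha^1(M)[n]$ is surjective for all $n$;
\item a class in $\Sha^1(M)$ lifts to $\HH^1(\tilde M)$ if and only if it lies in $B_0^\perp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $B$ as a sum of cyclic groups, and let $d$ be the order of a summand. Choose a prime $q_1\equiv1\bmod d$, and let $K_1\subset\Q(\mu_{q_1})$ have degree $d$. Choose a prime $q_2$ that splits completely in $K_1(\mu_d,q_1^{1/d})$, and define $K_2$ likewise. Take both primes unramified in $k$. Then $kK_1K_2/k$ has group $(\Z/d\Z)^2$ and cyclic decomposition groups.

Let $X$ be the disjoint union of the quotients of this group by its cyclic subgroups. It is locally soluble, and its orbits have size divisible by $d$, so $\eta(X,d)$ has order $d$. For $n\mid d$ we have $I(X,d)[n]=I(X,n)$, and $\eta(X,n)$ maps to $(d/n)\eta(X,d)$. So the direct sum $M$ of the modules $I(X,d)$ satisfies (1) and (2).

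Put $N=M^\vee$. Poitou--Tate duality \cite[I.4.10]{ADT} identifies $\Sha^2(N)$ with $B$. Let $\beta\in\Sha^2(N)$. It vanishes on every procyclic subgroup of $\gal k$, since each Sylow subgroup of such a group is trivial, $\Z_p$, or generated by a complex conjugation. By compactness, $\gal k$ is covered by finitely many open subgroups on which $\beta$ vanishes. At almost every place, one of them contains a decomposition group. For each remaining place, add an open subgroup that contains a decomposition group and on which $\beta$ vanishes. The union $X_\beta$ of the coset spaces is locally soluble, and $\beta\in\Ext^2_{\gal k}(\Z,N)$ dies in $\Ext^2_{\gal k}(\Z[X_\beta],N)$.

So $\beta$ comes from an extension of $\ker(\Z[X_\beta]\to\Z)$ by $N$. Reducing it modulo the exponent $e$ of $N$ gives an extension of $I(X_\beta,e)$ by $N$, whose connecting map sends $\eta(X_\beta,e)$ to $\pm\beta$. Amalgamating these for all $\beta\in B_0$, we obtain
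\[ 0\to N\to\tilde N\to I\to0,\qquad I=\bigoplus_{\beta\in B_0}I(X_\beta,e), \]
for which $\Sha^1(I)\to\Sha^2(N)$ has image exactly $B_0$. Take the dual sequence. The Poitou--Tate pairings are compatible with connecting maps, so $\Sha^1(M)\to\Sha^2(F)$ has kernel $B_0^\perp$. This is (3).
\end{proof}

\subsection*{The family of curves}
We adapt the construction of Godeaux and Serre. Choose $\xi_1,\dots,\xi_r\in\HH^1(\tilde M)$ lifting generators of $B_0^\perp$, and put $\xi_0=0$. Let $Y_i$ be the $\tilde M$-torsor of class $\xi_i$. Let $P_i$ be the projective space over $k$ whose coordinates are indexed by the $\gal k$-set $Y_i\times\{1,2,3\}$.

The group scheme $\tilde N=\tilde M^\vee$ acts on $P_i$. Having chosen $x_0\in Y_i$, let $\nu\in\tilde N$ multiply the coordinates indexed by $x$ by $\nu(x-x_0)$. The action on $P_i$ is independent of $x_0$, so it is defined over $k$. On $P=\prod_iP_i$ it is free outside a subset of codimension at least $3$.

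A power of $\mathcal O(1,\dots,1)$ descends to a very ample class $H$ on $P/\tilde N$. Let $S/k$ be a general linear section of $P/\tilde N$ of dimension $2$. By the theorems of Bertini and Lefschetz, its preimage in $P$ is a smooth, geometrically simply connected surface on which $\tilde N$ acts freely. So $S$ is smooth and $\Pic(S_{\bar k})_\tors=\tilde M$.

Fix a large integer $m$, and let $U\subset|K_S+2mH|$ be the open set of smooth curves. Let $C\in U(k)$ have Jacobian $J$. Restriction embeds $\tilde M$ in $J$. We define $A$ by
\[ \hat A=J/F, \]
so that $M\subset\hat A$.

\begin{Lemma}\label{Kernel}
The image of $\xi\in\Sha^1(M)$ in $\Sha(\hat A)$ lies in the maximal divisible subgroup if and only if $\xi\in B_0^\perp$.
\end{Lemma}

\begin{proof}
If the image is divisible by $|F|$, it lifts to $\HH^1(J)$. Then $\xi$ has trivial image in $\HH^2(F)$, so $\xi\in B_0^\perp$ by Lemma \ref{Modules}(3).

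For the converse we show that each $\xi_i$ dies in $\HH^1(J)$. A point $x\in Y_i$ determines a linearization of $\mathcal O_{P_i}(1)$, hence a class $L_x\in\Pic(S_{\bar k})$. These classes satisfy $\sigma L_x=L_{\sigma x}$ and, up to a fixed sign, $L_x-L_{x'}=x-x'$. The pullbacks of $H$ and $K_S$ are multiples of $\mathcal O(1,\dots,1)$, so by symmetry the degree of $L_x$ on $C$ is independent of $i$ and $x$. Taking $0\in Y_0$, we see that $(L_x-L_0)|_C$ is a point of $J(\bar k)$ with coboundary $\pm\xi_i$.
\end{proof}

\subsection*{Monodromy}
Embed $\bar k$ in $\mathbb C$ and let $\Lambda=\HH^1(C(\mathbb C),\Z)$, so that $J_\tors=\Hom(\Lambda,\Q/\Z)$. Let $\Delta\subset\Lambda$ be the set of vanishing cycles of the family, and $V$ its span. We use the following standard facts from Lefschetz theory \cite[Chapters 2 and 3]{Voisin}. The monodromy group $\Gamma$ is generated by finitely many of the transvections $\tau_\delta(x)=x+\langle x,\delta\rangle\delta$ with $\delta\in\Delta$. It is transitive on $\Delta$ up to sign. The annihilator of $V$ in $J_\tors$ is $\tilde M$.

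As $m$ is large, the linear system contains a curve with an $E_6$ singularity and deforms it versally. So $\Delta$ contains six elements whose pairings are $\pm1$ along the edges of the $E_6$ diagram and $0$ otherwise. In particular $\Delta$ is a single orbit. The theta characteristic $(K_S+mH)|_C$ gives a quadratic form $q:\Lambda/2\Lambda\to\F_2$ refining the pairing and invariant under both $\Gamma$ and $\gal k$. Invariance under $\tau_\delta$ forces $q(\delta)=1$.

Following Beauville \cite{Beauville}, we apply a theorem of Janssen \cite[Theorem 2.9 and \S3]{Janssen}; see also \cite[Theorem 6.2]{SSVZ} for the statement modulo $2$. Say that two vectors are \emph{adjacent} if they pair to $\pm1$.

\begin{Theorem}[Janssen]\label{Janssen}
Let $\Phi$ be a lattice with an alternating form and a basis $b_1,\dots,b_\mu$ that is connected under adjacency and contains an $E_6$ configuration. Let $q$ be the quadratic refinement modulo $2$ with all $q(b_i)=1$. Then the orbit of $b_1$ under the group generated by the $\tau_{b_i}$ is $\{v:\langle v,\Phi\rangle=\Z,\ q(v)=1\}$.
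\end{Theorem}

The set $\Delta$ is connected under adjacency. Indeed, let $\Delta_0$ be the component of an adjacent pair $\delta_1,\delta_2$. An element of $\Gamma$ that fixes a vector of $\Delta_0$ preserves $\Delta_0$. Using $\tau_{\delta_1}$ and $\tau_{\delta_2}$, we see that $\Delta_0$ contains all primitive vectors of $\Z\delta_1+\Z\delta_2$. Every $\tau_\delta$ fixes one of these, so $\Delta_0=\Delta$.

We can therefore choose a connected set $\delta_1,\dots,\delta_\mu\in\Delta$ that spans $V$, contains an $E_6$ configuration, and whose transvections generate $\Gamma$. Give $\Phi=\Z^\mu$ the forms pulled back along $b_i\mapsto\delta_i$. Theorem \ref{Janssen} shows that the orbit of $b_1$ is the full preimage of $\Delta$, and that
\begin{equation}\label{Delta}
\Delta=\{v\in V:\langle v,V\rangle=\Z,\ q(v)=1\}.
\end{equation}
A subscript $p$ will denote $p$-adic completion or closure. Conditions on $q$ are to be ignored when $p$ is odd.

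\begin{Lemma}\label{Transitive}
Let $x,x'\in\Lambda_p$ be congruent modulo $V_p$, with $q(x)=q(x')$ and $\langle x,V_p\rangle=\langle x',V_p\rangle=\Z_p$. Then $x'\in\Gamma_px$.
\end{Lemma}

\begin{proof}
Call $v\in V_p$ \emph{good} if $\langle v,V_p\rangle=\Z_p$ and $q(v)=1$. Approximate a good $v$ by vectors $a\delta_1+b\delta_2+w$, where $\gcd(a,b)$ is a power of $p$, $w\in V$ is orthogonal to $\delta_1$ and $\delta_2$, and $w\in2V$ if $p$ is odd. By \eqref{Delta}, close approximations of this form lie in $\Delta$. So $\tau_v^\lambda\in\Gamma_p$ for all $\lambda\in\Z_p$.

Choose $v_0\in V_p$ pairing to a unit with both $x$ and $x'$. The index of $V$ in $\Lambda$ is $|\tilde M|$ and the genus is large. So $V_p$ contains a unimodular sublattice of rank $4$ orthogonal to $x$, $x'$ and $v_0$. Adding a suitable primitive vector of it to $v_0$, we get a good $v$ such that $\langle x,v\rangle$ and $\langle x',v\rangle$ are units and $\langle x'-x-v,V_p\rangle=\Z_p$.

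Replacing $x$ by a suitable $\tau_v^\lambda x$, and choosing $v$ anew, we may assume $\langle x,x'\rangle=0$. A $\Z_p$-power of $\tau_v$ takes $x$ to $x''=x+v$. The vector $v'=x'-x''$ is good and $\langle x'',v'\rangle$ is a unit. So a $\Z_p$-power of $\tau_{v'}$ takes $x''$ to $x'$.
\end{proof}

\begin{Lemma}\label{OmegaM}
Suppose that for every $p$ the image $G_p$ of $\gal k$ in $\GL(\Lambda_p)$ contains $\Gamma_p$. Then $\Sha^1(M)\to\Omega(\hat A)$ is an isomorphism.
\end{Lemma}

\begin{proof}
Let $\Lambda'\supset V$ be the annihilator of $F$ in $\Lambda$. Put $W=\hat A[p^\infty]=\Hom(\Lambda',\Q_p/\Z_p)$. Then $W^{\Gamma}=\Hom(\Lambda'/V,\Q_p/\Z_p)=M_p$, and $\Gamma_p$ is normal in $G_p$. As in Lemma \ref{Admissible}, classes in $\Sha^1(M_p)$ are inflated from $\HH^1(G_p/\Gamma_p,M_p)$. This group injects into $\HH^1(W)$, so our map is injective.

For surjectivity, let $y:G_p\to W$ be admissible. For $\delta\in\Delta$ we have $y(\tau_\delta)=t(\delta)\langle\cdot,\delta\rangle$ with a unique $t(\delta)\in\Q_p/\Z_p$. Let $\Gamma$ act on $\Lambda'\oplus\Q_p/\Z_p$ by
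\[ \gamma(x,a)=\big(\gamma x,\ a+y(\gamma)(\gamma x)\big). \]
Then $\tau_\delta$ adds $\langle x,\delta\rangle\tilde\delta$ to $(x,a)$, where $\tilde\delta=(\delta,t(\delta))$. Since $\gamma\tau_\delta\gamma^{-1}=\tau_{\gamma\delta}$, the map $\delta\mapsto\tilde\delta$ is equivariant.

The homomorphism $f:\Phi\to\Lambda'\oplus\Q_p/\Z_p$ with $f(b_i)=\tilde\delta_i$ intertwines $\tau_{b_i}$ and $\tau_{\delta_i}$. So it sends every preimage of $\delta\in\Delta$ to $\tilde\delta$. In particular it kills $\ker(\Phi\to V)$. Hence $t$ is the restriction of a homomorphism on $V$, which extends to some $w\in W$. After adding the coboundary of $w$, the cocycle $y$ vanishes on $\Gamma_p$. It is then a cocycle on $G_p/\Gamma_p$ with values in $M_p$.

Let $g\in G_p$, and let $\nu\in\Lambda'_p/V_p=M_p^*$ be fixed by $g$. Lift $\nu$ to an $x$ with $\langle x,V_p\rangle=\Z_p$. By Lemma \ref{Transitive} there is a $\gamma\in\Gamma_p$ with $\gamma gx=x$. Since $y(g)=y(\gamma g)\in(\gamma g-1)W$, the element $y(g)$ annihilates $\nu$. This holds for all such $\nu$, so $y(g)\in(g-1)M_p$. By Lemma \ref{Modules}(1), $y$ defines a class in $\Sha^1(M)$. Lemma \ref{Admissible} now gives surjectivity.
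\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}(2)]
By a theorem of Zywina \cite[Theorem 1.1]{Zywina}, there is a constant $c$ with the following property. For $C$ in a subset of $U(k)$ of density $1$, the adelic Galois image of $J$ has index at most $c$ in the arithmetic monodromy group of the family. For $p>c$, a subgroup of index at most $c$ contains every pro-$p$ subgroup, so $G_p$ contains every $\tau_\delta$. For each $p\le c$, Hilbert irreducibility for $p$-adic Lie groups \cite[\S10.6]{Serre} gives $G_p\supset\Gamma_p$ outside a thin set. So Lemma \ref{OmegaM} applies to a set of $C$ of density $1$. Fix one of them. For almost all $p$ we have $\Gamma_p=\mathrm{Sp}(\Lambda_p)$, so $\End(A_{\bar k})=\Z$.

The Cassels--Tate pairing defines $\pi:\Sha(A)\to\Sha^1(M)^*=B$. Its image is $B_0$ by Lemma \ref{Kernel}. By Lemma \ref{OmegaM} and Lemma \ref{Modules}(2), we have $\Omega_n(\hat A)=B^*[n]$, whose annihilator in $B$ is $nB$. So Theorem \ref{Criterion} says that $T\in n\HH^1(A)$ if and only if $\pi(T)\in nB$. Increasing $m$ gives examples of infinitely many dimensions.
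\end{proof}

\end{document}
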